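# An Exact Route between Chaos and Stability through Vanishing Reorientation of Tangent Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of an orbit depends on how its tangent maps are composed. Recent computations found stable and chaotic states with nearly equal one-step statistics, and suppressed chaos in the Ikeda map with small phase actions. We prove an exact and optimal form of both effects under modulation, for every chaotic attractor of the Ikeda map and of Hénon-type maps, at all parameter values. An open-loop modulation that tends to zero, and acts on a vanishing fraction of the steps, makes a chaotic orbit exponentially stable. Outside that fraction the orbit is unchanged, so the statistics of $L$ successive Jacobians are exactly preserved for every $L$. The attainable Lyapunov exponents fill the interval between the chaotic value and the bound set by dissipation. A periodic version controls the entire basin at that bound.

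---

A perturbation carried along an orbit is stretched by one Jacobian and handed to the next at some angle. When the Jacobians are non-normal, these angles decide whether the gains accumulate or cancel. How far can the Lyapunov exponent be moved while the orbit and its local statistics stay fixed?

Sornette, Saiprasad and Troude [1], following Ref. [2], addressed this question numerically. They found periodic and chaotic states whose one-step spectral rates differ by as little as $0.04\%$ of the difference between their exponents. Products of four to ten Jacobians tell their pairs apart. They also suppressed chaos near two parameter values of the Ikeda map, using a feedback of amplitude $10^{-4}$ that acts on nearly every round trip. In a kicked oscillator studied since [3], a stable and a chaotic state have exactly the same one-step spectral radius, and two-step products separate them. Related maps have certified horseshoes [4]. Earlier work used small actions to steer the state [5], and weak periodic forcing to remove chaos in particular models [6].

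We prove that the exponent can be moved as far as dissipation allows, with no change in any finite-step statistic. The idea of cancelling growth by sending an expanding direction to a contracting one is due to Mañé and Bochi [7]. Their argument, like the Franks lemma and its control-theoretic versions [8], uses perturbations that change the derivative while fixing the orbit. It also requires the absence of a dominated splitting. Here the only input is one state-independent number per step, which moves the state as well, and no hypothesis on splittings is made.

***One scalar action reorients tangent directions and returns to the free orbit.*** We consider the phase-modulated Ikeda map

$$F_u(z)=1+Bz\exp[i(\phi+\beta|z|^2+u)],\qquad 0<B<1,\quad \beta\ne0, \tag{1}$$

and the Hénon-type maps

$$F_u(x,y)=(f(x)+y+u,\;bx),\qquad B=\sqrt{|b|}\in(0,1), \tag{2}$$

with $f$ real analytic and not affine. Equation (2) covers the Hénon map and the kicked-oscillator recurrence of Ref. [3]. In both families $\det DF_u$ is a constant of modulus $B^2$. We write $F=F_0$.

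Along an orbit $z_{n+1}=F_{u_n}(z_n)$, put $J_n=DF_{u_n}(z_n)$ and $P_n=J_{n-1}\cdots J_0$. The maximal exponent and the ordered-product rate of Ref. [1] are

$$\lambda_1=\lim_{n\to\infty}\frac1n\ln\|P_n\|,\qquad h_L=\frac1L\big\langle\ln\rho(J_{n+L-1}\cdots J_n)\big\rangle, \tag{3}$$

where $\rho$ is the spectral radius and the brackets denote the time average. Derivatives are taken at fixed actions, so no feedback gain enters them. Since $\|P_n\|^2\ge|\det P_n|$, always $\lambda_1\ge\ln B$.

A *chaotic attractor* is an ergodic Sinai–Ruelle–Bowen (SRB) measure $\mu$ of $F$ with compact support $K$. Its exponent $\lambda_1(\mu)$ is positive. Its *basin* consists of the bounded orbits whose empirical measures converge to $\mu$. Almost every initial condition with a bounded orbit and a positive exponent lies in such a basin (End Matter), so this definition covers all observable chaos.

For a word $\mathbf u=(u_0,\dots,u_{T-1})$, let $F_{\mathbf u}=F_{u_{T-1}}\circ\cdots\circ F_{u_0}$.

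**Theorem 1.** *For every chaotic attractor of (1) or (2) and every $\varepsilon>0$, there are an integer $T$ and an open set $O\supset K$ with the following property. For every $z\in O$ and any two lines $\ell,\ell'$ through the origin, some word of $T$ actions $|u_j|<\varepsilon$ satisfies*

$$F_{\mathbf u}(z)=F^T(z),\qquad DF_{\mathbf u}(z)\,\ell=\ell'. \tag{4}$$

*The intermediate states stay within distance one of $K$.*

The mechanism is folding. The attractor contains an unstable curve of infinite length and lies in topological discs of arbitrarily small area. The curve must therefore turn back on itself at arbitrarily small scales. Small actions can select any point of such a fold and then steer it to one fixed destination. Sliding the selected point along the fold turns the tangent direction while the endpoint stays fixed. Full proofs are in the Supplemental Material.

***An exact route between chaos and stability.*** Theorem 1 lets us choose the angle at which one long stretch of free motion is joined to the next. This gives our main result.

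**Theorem 2.** *Let $\bar z_n=F^n(z_0)$ lie in the basin of a chaotic attractor $\mu$ of (1) or (2). For every $\varepsilon>0$ and every*

$$\lambda\in[\ln B,\ \lambda_1(\mu)] \tag{5}$$

*there is a sequence $u_n\to0$, with $|u_n|<\varepsilon$, whose orbit $z_n$ from $z_0$ is bounded and has the following properties.*

*(i) Outside a set of times of density zero, $u_n=0$ and $z_n=\bar z_n$. Hence, for every $L$, the joint distribution of $L$ successive Jacobians and the rate $h_L$ equal those of the chaotic orbit.*

*(ii) Its maximal Lyapunov exponent exists and equals $\lambda$.*

*(iii) If $\lambda<0$, all initial conditions near $z_0$, driven by the same sequence, converge exponentially to $z_n$.*

*Conversely, no bounded orbit with bounded actions that satisfies (i) has an exponent outside the interval (5).*

Varying $\lambda$ takes the system from chaos to stability with $\Delta h_L=0$ for all $L$. The separation length $L^*$ of Ref. [1], the first length at which the two rates have opposite signs, is infinite along this route. No target orbit is selected, since the stabilized motion is the one the system was already following.

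***Global chaos control at the optimal rate.*** The sequence in Theorem 2 depends on $z_0$ and is aperiodic in general. Allowing an arbitrarily small error in the statistics gives one periodic waveform for the whole basin.

**Theorem 3.** *For every chaotic attractor of (1) or (2), all $\varepsilon,\delta>0$ and every integer $N$, there is a periodic sequence $|u_n|<\varepsilon$, nonzero on a fraction less than $\delta$ of the steps, that produces an exponentially stable periodic orbit with*

$$\lambda_1=\lambda_2=\ln B,\qquad |h_L-h_L(\mu)|<\delta\quad(1\le L\le N). \tag{6}$$

*There is also a finite list of words of amplitude less than $\varepsilon$ such that every orbit in the basin reaches a state from which one of these words, followed by the periodic sequence, makes it converge to that periodic orbit.*

The feedback of Ref. [1] reached $\lambda_1=-0.0046$ and $-0.3363$ at its two design values, both with $B=0.65$. Wherever that cavity is chaotic, Theorem 3 gives $\ln0.65\simeq-0.4308$, the lowest possible value, at any amplitude. After capture no measurement is needed, so there are no switching surfaces for nearby trajectories to cross. Sinks that approximate an SRB measure were previously obtained near certain Hénon parameters by changing the parameter [9].

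***Finite products do not determine stability.*** Under arbitrarily weak modulation, an orbit and all its finite-step statistics leave the exponent free within the interval (5). The couplings that fix it can be arbitrarily rare.

Both the dimension and global area contraction matter. The Smale–Williams solenoid in three dimensions has an expanding cone field that survives every small modulation. So does the planar Plykin attractor [10], which requires area expansion somewhere in its holes.

The results have three limits. They concern modulated maps and make no claim about autonomous changes of $\beta$. They use real-valued actions, whereas Ref. [1] uses three values. Finally, they give no bound on $T$ or on the size of the stable neighbourhoods.

## End Matter

***Chaotic attractors.*** The restriction of $F$ to any closed disc extends to a smooth diffeomorphism of the sphere. The following results on $C^\infty$ diffeomorphisms of closed surfaces therefore apply.

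- Lebesgue-almost every point with $\limsup n^{-1}\ln\|DF^n\|>0$ lies in the basin of an ergodic SRB measure with that exponent [11].
- The conditional densities of an SRB measure on unstable manifolds are positive [12]. Thus $K$ contains $W^u(z)$ for $\mu$-almost every $z$.
- The support of an ergodic SRB measure is the homoclinic class of a periodic saddle, whose stable manifold crosses $W^u(z)$ transversally for $\mu$-almost every $z$ [13].
- Inclination lemma [14]: let a curve cross the stable manifold of a saddle transversally. Its iterates under the period map contain arcs converging in $C^1$ to any given compact arc of the unstable manifold.

The last three facts give a periodic saddle $q\in K$ with $W^u(q)\subset K$. Since $\mu$ has no atoms, the homoclinic class is nontrivial. Hence $q$ has a transverse homoclinic point, and a branch of $W^u(q)$ has infinite length. Ergodicity makes $K$ topologically transitive and excludes sinks from $K$.

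Chaotic attractors exist for a positive-measure set of Hénon parameters [15]. At the Ikeda parameters of Ref. [1], chaos is a numerical observation that we do not prove.

***Two properties of the actuators.*** Besides the constant determinant, the proofs use only the following two properties.

**(A)** There is an $m$ such that $\partial_{\mathbf u}F_{\mathbf u}(z)$ has rank two at $\mathbf u=0\in\mathbb R^m$, for all $z\in K$.

**(B)** No smooth line field $E$ on a neighbourhood of $K$ satisfies $DF_u(z)E(z)=E(F_u(z))$ for all small $u$ and all $z$ near $K$.

For the Ikeda map both follow from

$$F_u(z)=F(e^{iu}z)=1+e^{iu}(F(z)-1). \tag{7}$$

The rank condition is open in $z$ and persists as $m$ grows. By compactness, if (A) fails then it fails for all $m$ at a single $z\in K$.

By (7), an action at time $n$ displaces $z_n=F^n(z)$ along $iz_n$. So there is a vector $w\ne0$ such that $iz_n$ is a real multiple of $w_n=DF^n(z)w$ for all $n\ge0$. In particular $z_n\perp w_n$. With $\theta_n=\phi+\beta|z_n|^2$,

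$$w_{n+1}=Be^{i\theta_n}\big(w_n+2i\beta\langle z_n,w_n\rangle z_n\big)=Be^{i\theta_n}w_n .$$

Thus $w_{n+1}$ is orthogonal both to $z_{n+1}$ and to $z_{n+1}-1=Be^{i\theta_n}z_n$. It follows that, for $n\ge1$, $w_n$ is imaginary, $z_n$ is real and $\theta_n\in\pi\mathbb Z$.

Only finitely many points of $K$ meet these conditions, so the orbit has some period $p$. One multiplier is $\pm B^p$, and by the determinant so is the other. The orbit is then a sink in $K$, which is impossible.

Next suppose that $E$ violates (B), and let $\psi(x,y)$ be its angle near $q$. The two forms of (7) show that $E$ is invariant under small rotations about $0$ and about $1$:

$$-y\psi_x+x\psi_y=1,\qquad -y\psi_x+(x-1)\psi_y=1 .$$

Hence $\psi_y=0$ and $y\psi_x=-1$ on an open set. These are incompatible, because the first makes $\psi_x$ independent of $y$.

For the maps (2), property (A) holds with $m=2$, the two columns being $(f'(x_1),b)$ and $(1,0)$. For (B), note that $F_u(x,y)=F(x,y+u)=F(x,y)+(u,0)$. An invariant line field is therefore unchanged by vertical and horizontal translations, so it is locally constant near $K$. The direction of $DF\,(v_1,v_2)=(f'(x)v_1+v_2,\ bv_1)$ is locally independent of $x$ only if $v_1=0$. So $E$ is vertical throughout $K$. But $DF$ maps vertical lines to horizontal ones, a contradiction.

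# Supplemental Material

Section S1 steers the state, and Section S2 shows that unstable curves fold. Section S3 turns a fold into a rotation and proves Theorem 1. Sections S4 and S5 prove Theorems 2 and 3.

## S1. Steering the state

Fix $\varepsilon>0$. A *move* from $z$ to $z'$ is a word with $|u_j|<\varepsilon$ and $F_{\mathbf u}(z)=z'$ whose trajectory stays at distance less than one from $K$. It is *regular* if $\partial_{\mathbf u}F_{\mathbf u}(z)$ has rank two. A concatenation of moves is regular if one of them is. By the implicit function theorem, a regular move extends to a family of regular moves of the same length, depending smoothly on endpoints near $(z,z')$.

A *loop* is a move from $q$ to $q$, and its *monodromy* is $DF_{\mathbf u}(q)$. Words are concatenated in time order, and $0^n$ denotes $n$ zero actions.

**Lemma 1.** *There are an open set $O_0\supset K$ and an integer $m_0$ such that every point of $O_0$ is joined to $q$, and from $q$, by regular moves of length at most $m_0$.*

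*Proof.* Let $z,z'\in K$. By (A), regular moves lead from $z$ to every point of a ball around $F^m(z)$. They also lead to $z'$ from every point of a ball around $F^{-m}(z')$. By transitivity, a free orbit in $K$ passes from the first ball to the second. So a regular move joins $z$ to $z'$. Apply this with $q$ as either endpoint, extend the moves to neighbourhoods, and take a finite subcover of $K$. ∎

## S2. Unstable curves fold at every scale

The next lemma is close in spirit to the Pestov–Ionin theorem [16], that a simple closed curve of bounded curvature encloses a disc of definite size.

**Lemma 2.** *Let $\Gamma:[0,\infty)\to K$ be a $C^1$ curve of unit speed. For every $r>0$ and $c\in(0,1)$, some subarc of length at most $r$ has a chord shorter than $c$ times its length.*

*Proof.* Suppose instead that

$$|\Gamma(t)-\Gamma(t')|\ge c|t-t'|\quad\text{whenever } |t-t'|\le r. \tag{S1}$$

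Put $\Delta=c^2r/3$, and let $D$ be a closed disc containing $K$. For large $n$, the topological disc $D'=F^n(D)\supset K$ has area less than $\Delta^2$. Its projection to $\mathbb R^2/\Delta\mathbb Z^2$ is not onto, so some translate of the lattice $\Delta\mathbb Z^2$ misses $D'$.

Remove that lattice from the plane and pass to the universal cover. The cover is tiled by copies of the closed lattice squares without their corners. The adjacency graph of the tiles is a tree, and each side of a tile separates the cover. Being compact and simply connected, $D'$ has a lift that meets finitely many tiles. Lift $\Gamma$ into it, and root the tree at a tile containing the starting point.

The *branch* of a tile other than the root is the open part of the cover beyond its side facing the root. The branch of the root is the whole cover. An *excursion* is a maximal time interval spent in a branch. A bounded excursion into a proper branch begins and ends on the side bounding that branch.

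Call a tile *slow* if its branch has an excursion longer than $r$. The root is slow, and only finitely many tiles are. Choose a slow tile $S$ with no slow child, and an excursion $I$ into its branch that is longer than $r$.

At each time in $I$, the curve is either in $S$ or on an excursion into the branch of a child. Such an excursion lasts at most $r$, and its endpoints lie on one side of $S$. By (S1) it lasts at most $\Delta/c$. So $\Gamma(I)$ stays within $\Delta/(2c)$ of one square, and

$$\operatorname{diam}\Gamma(I)\le\sqrt2\,\Delta+\Delta/c<3\Delta/c=cr .$$

But $I$ contains two times differing by $r$, so (S1) gives $\operatorname{diam}\Gamma(I)\ge cr$. This is a contradiction. ∎

## S3. From a fold to a full rotation

Let $p\ge m$ be an even multiple of the period of $q$. Then $0^p$ is a regular loop, and its monodromy $A$ has eigenvalues $\Lambda>1>\Lambda'>0$. Let $e$ be an unstable eigenvector and $E^s$ the stable line. Let $\omega$ be the covector with kernel $E^s$ and $\omega(e)=1$.

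### A. Crossing the stable direction

**Lemma 3.** *There is a continuous family of loops of a common length, $t\in[0,1]$, whose monodromies $M(t)$ satisfy $\omega(M(0)e)\,\omega(M(1)e)<0$.*

*Proof. Step 1: some loop moves $E^s$.* Suppose every monodromy fixes $E^s$. For $z\in O_0$, set $E(z)=DF_{\mathbf a}(q)E^s$, where $\mathbf a$ is a move from $q$ to $z$. This line equals $DF_{\mathbf b}(z)^{-1}E^s$ for any move $\mathbf b$ from $z$ to $q$, so it does not depend on $\mathbf a$.

The field $E$ is smooth, because $\mathbf a$ can be chosen locally as a smooth function of $z$. Appending an action $u$ to $\mathbf a$ gives $DF_u(z)E(z)=E(F_u(z))$ whenever $|u|<\varepsilon$ and $z,F_u(z)\in O_0$. This contradicts (B). Hence some loop $\mathbf v$ has a monodromy $G$ with $GE^s\ne E^s$.

*Step 2: a sign change on the unstable manifold.* For each $z\in K$, take a smooth family of moves $\mathbf b_z(y)$ from $y$ to $q$, defined on a ball $W_z$ around $z$. Consider the covectors

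$$\alpha_z(y)=\omega\,DF_{\mathbf b_z(y)}(y),\qquad \alpha'_z(y)=\omega\,G\,DF_{\mathbf b_z(y)}(y).$$

By Step 1 they are linearly independent. So for some $c_z>0$ and all unit vectors $v$,

$$|\alpha_z(z)v|+|\alpha'_z(z)v|\ge2c_z .$$

Shrink $W_z$ until $\|\alpha_z(y)-\alpha_z(z)\|+\|\alpha'_z(y)-\alpha'_z(z)\|\le c_z/2$ on it.

Suppose that along a unit-speed arc in $W_z$ neither covector changes sign on the tangent vector. Call the two weak signs $\sigma,\sigma'$. The fixed covector $\sigma\alpha_z(z)+\sigma'\alpha'_z(z)$ is then at least $c_z$ on every tangent vector of the arc. Integrating, the ratio of chord to length is bounded below by a positive constant depending only on $z$.

Cover $K$ by finitely many balls $W_z$, and let $r$ be smaller than a Lebesgue number of the cover. If no sign change occurred on any arc of $W^u(q)$ inside these balls, the infinite branch would satisfy (S1) for some $c$. Lemma 2 forbids this. Hence some compact arc $\Gamma_0\subset W^u(q)\cap W_z$ has the property that $\alpha_z$ or $\alpha'_z$ takes both strict signs on its tangent.

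*Step 3: sliding along that arc.* Extend $0^p$ to a smooth family of moves $\mathbf a(y)$ from $q$ to points $y$ near $q$. The vector field $X(y)=DF_{\mathbf a(y)}(q)e$ is smooth, with $X(q)=\Lambda e$. Let $\gamma$ be its integral curve through $q$, and put $\gamma_n=F^{np}\circ\gamma$. Then

$$\mathbf a(\gamma(t))\,0^{np}\quad\text{sends } q \text{ to }\gamma_n(t)\text{ and } e\text{ to }\dot\gamma_n(t). \tag{S2}$$

The curve $\gamma$ is transverse to $W^s(q)$. By the inclination lemma, for large $n$ a subarc of $\gamma_n$ is $C^1$ close to $\Gamma_0$. Its earlier iterates stay close to the unstable manifold of the orbit of $q$, hence close to $K$. The strict sign change persists on this subarc.

Follow the word (S2) by $\mathbf b_z(\gamma_n(t))$, and then by $\mathbf v$ if the sign change belongs to $\alpha'_z$. These are loops of a common length. For them, $\omega(M(t)e)$ equals $\alpha_z\dot\gamma_n(t)$ or $\alpha'_z\dot\gamma_n(t)$, respectively. Restrict $t$ to an interval with opposite signs at its ends, and rescale it to $[0,1]$. ∎

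### B. Turning every direction

The passage from a tangency to complex multipliers follows Newhouse's idea [17].

**Lemma 4.** *There is a continuous family of loops of a common length $T_0$ whose monodromies $Y(t)$ have positive determinant, and such that, for every $v\ne0$, the argument of $Y(t)v$ changes by more than $2\pi$ along the family.*

*Proof.* The matrices $N(t)=A^nM(0)A^nM(t)$ are monodromies of loops of a common length, and their determinant is positive. Since $\Lambda^{-n}A^n\to e\,\omega$,

$$\Lambda^{-2n}\operatorname{tr}N(t)\longrightarrow\omega(M(0)e)\,\omega(M(t)e).$$

For large $n$, the trace of $\hat N=N/\sqrt{\det N}$ therefore passes from above $1$ to below $-1$. Restrict to a subinterval on which it goes from $1$ to $-1$ while staying in $[-1,1]$.

There $\hat N=HR_\vartheta H^{-1}$, where $R_\vartheta$ is a rotation, $H$ is symmetric positive definite, and both depend continuously on $t$. Indeed, $H^{-2}$ can be taken as the unique positive quadratic form of determinant one preserved by $\hat N$. Since $2\cos\vartheta=\operatorname{tr}\hat N$, the angle $\vartheta$ changes by $\pi/3$ in absolute value.

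Take $Y=N^{12}$, a positive multiple of $HR_{12\vartheta}H^{-1}$. A positive definite matrix deflects every vector by less than $\pi/2$. So the argument of $Y(t)v$ changes by more than $4\pi-2\pi=2\pi$. ∎

### C. Proof of Theorem 1

Let $d$ be the greatest common divisor of the lengths of all loops. These lengths are closed under addition, so every multiple of $d$ that is at least some $n_1$ is the length of a loop. Put $T=2m_0+T_0+n_1$ and $O=\bigcap_{j=0}^TF^{-j}(O_0)$.

Let $z\in O$ and $z'=F^T(z)$. Lemma 1 gives moves $z\to q$, $q\to z$, $z'\to q$ and $q\to z'$. Call their lengths $i,j,i',j'\le m_0$. The numbers $i+j$, $i'+j'$ and $j+T+i'$ are lengths of loops. Hence $T-i-j'$ is a multiple of $d$, and $T-i-j'-T_0\ge n_1$ is the length of some padding loop.

Apply in turn the move $z\to q$, the loop of Lemma 4 with parameter $t$, the padding loop, and the move $q\to z'$. This word has length $T$ and ends at $z'$. Its Jacobian is $Q'Y(t)Q$, with $Q$ and $Q'$ independent of $t$. By Lemma 4, the line $Y(t)Q\ell$ passes through every line, including $Q'^{-1}\ell'$. ∎

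## S4. Prescribing the exponent

Put $\chi=\lambda_1(\mu)-\ln B$ and $\tau=\lambda-\ln B\in[0,\chi]$. A hat denotes a Jacobian product divided by $B$ for each step, so that its determinant is $\pm1$. Write $s_n=\ln\|\hat P_n\|\ge0$.

All states used below lie on the free orbit or within distance one of $K$. So $\ln\|\hat J_n^{\pm1}\|\le\kappa$ for a fixed $\kappa$. We construct actions for which $s_n=\tau n+o(n)$.

### A. Compounding and cancelling

A *cycle* is a window of $T$ actions from Theorem 1, followed by $L$ free steps. The window returns to the free orbit, so the product $Q$ over the free steps does not depend on which window is used. Write the singular value decompositions of the past product and of $Q$ as

$$\hat P=U\operatorname{diag}(e^s,e^{-s})V^\top,\qquad \hat Q=U'\operatorname{diag}(e^g,e^{-g})V'^\top .$$

If $W$ is the Jacobian of the window, the new value of $s$ is

$$s'=\ln\big\|\operatorname{diag}(e^g,e^{-g})\,C\,\operatorname{diag}(e^s,e^{-s})\big\|,\qquad C=V'^\top\hat WU .$$

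Here $|\det C|=1$ and $\|C\|\le e^{\kappa T}$. Theorem 1 lets us send the first column of $U$ along either column of $V'$. This gives two options.

- *Compounding:* $C_{21}=0$. Then $|C_{11}|\ge e^{-\kappa T}$, so $|s'-(s+g)|\le\kappa T$.
- *Cancelling:* $C_{11}=0$. Then $|C_{12}|,|C_{21}|\ge e^{-\kappa T}$. The remaining entries of the product are $e^{g-s}C_{12}$, $e^{s-g}C_{21}$ and $e^{-g-s}C_{22}$. So $\big|s'-|s-g|\big|\le\kappa T+1$.

A cycle that starts at time $n$ compounds if $s_n<\tau n$, and cancels otherwise.

### B. The schedule

Let $T_k$ and $O_k$ be given by Theorem 1 for the amplitude $\varepsilon/k$. We have $L^{-1}\ln\|B^{-L}DF^L\|\to\chi$ almost everywhere with respect to $\mu$. So we can choose $L_k\ge kT_k$ such that the open set

$$\Omega_k=\big\{z\in O_k:\ \ln\|B^{-L_k}DF^{L_k}(F^{T_k}z)\|>(\chi-1/k)L_k\big\}$$

has $\mu(\Omega_k)>1-1/k$.

The empirical measures of $\bar z_n$ converge to $\mu$. Starting from $N_0=0$, we can therefore choose $N_k\ge k(N_{k-1}+T_k+L_k)$ such that, for all $n\ge N_k$, at most $n/k$ times $j<n$ have $\bar z_j\notin\Omega_k$.

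Apply no action before $N_1$. At a time $n\in[N_k,N_{k+1})$ when no cycle is in progress, start a cycle with parameters $(T_k,L_k)$ if $\bar z_n\in\Omega_k$. Otherwise idle for one step. Then $u_n\to0$, and $z_n=\bar z_n$ outside the windows.

For $n\in[N_k,N_{k+1})$ and $k\ge2$, the following bounds hold.

- No cycle begun by time $n$ is longer than $n/k$.
- At most $n/k$ steps precede $N_{k-1}$.
- Stages $k-1$ and $k$ contain at most $2n/(k-1)$ idle steps before time $n$.
- In these two stages, $T_j$ and $L_j/j$ are each at most a fraction $1/(k-1)$ of the length of their cycle.

Hence the longest cycle, the number of idle steps, the total window time and the sum of the deficits $L_j/j$ are all $o(n)$. So is the sum of the errors in Section S4 A.

The windows thus have density zero. For fixed $L$, so do the times at which a block of $L$ Jacobians differs from the free block. The Jacobians range over a compact set of invertible matrices, on whose $L$-fold products $\ln\rho$ is continuous. This proves (i).

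### C. The growth rate

For the upper bound, let $j\le n$ be the start of the last compounding cycle, or $0$ if there is none. Then $s_j\le\tau j$, and that cycle raises $s$ by $o(n)$. Each later cycle replaces $s$ by at most $\max(s,g)$ plus its error, where $g=o(n)$. An idle step changes $s$ by at most $\kappa$. Thus $s_n\le\tau n+o(n)$.

For the lower bound, let $j\le n$ be the start of the last cancelling cycle, or $0$ if there is none. Then $s_j\ge\tau j$, and that cycle lowers $s$ by $o(n)$. Each later completed cycle of stage $k$ adds at least $(\chi-1/k)L_k$, less its error. Thus

$$s_n\ge\tau j+\chi(n-j)-o(n)\ge\tau n-o(n).$$

This proves (ii).

For the converse, submultiplicativity averaged over $L$ starting offsets gives

$$\ln\|P_n\|\le\frac1L\sum_{j<n}\ln\|J_{j+L-1}\cdots J_j\|+O(L).$$

Under (i), the exponent is therefore at most $L^{-1}\int\ln\|DF^L\|\,d\mu$, which tends to $\lambda_1(\mu)$ as $L\to\infty$. The lower bound $\ln B$ comes from the determinant.

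### D. Nonlinear stability

This is the standard argument for Lyapunov-regular sequences [18], included for completeness. We first show that, uniformly in $j\le n$,

$$\|\hat P_n\hat P_j^{-1}\|\le e^{\tau(n-j)+o(n)}. \tag{S3}$$

For $\tau=0$ this follows from the bound $e^{s_n+s_j}$. For $\tau>0$, let $v_n$ be the unit vector most contracted by $\hat P_n$. Since $|\hat P_{n+1}v_n|\le e^{\kappa-s_n}$, the sine of the angle between $v_n$ and $v_{n+1}$ is at most $e^{\kappa-s_n-s_{n+1}}$. So these directions converge, with error at most $e^{-2\tau n+o(n)}$, to that of a unit vector $v$.

The columns $a_n=\hat P_nv^\perp$ and $b_n=\hat P_nv$ then obey $|a_n|\le e^{\tau n+o(n)}$ and $|b_n|\le e^{-\tau n+o(n)}$. The formula for the inverse of a $2\times2$ matrix gives $\|\hat P_n\hat P_j^{-1}\|\le|a_n||b_j|+|b_n||a_j|$, which proves (S3).

Now let $\lambda<0$, and choose $\eta>0$ with $\lambda+2\eta<0$. By (S3), $\|P_nP_j^{-1}\|\le c_1e^{\lambda(n-j)+\eta n}$ for some $c_1\ge1$. The deviation $\xi_n$ of a nearby orbit satisfies $\xi_{n+1}=J_n\xi_n+r_n$, with $|r_n|\le c_2|\xi_n|^2$ while $|\xi_n|\le1$. Hence

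$$\xi_n=P_n\xi_0+\sum_{j<n}P_nP_{j+1}^{-1}r_j .$$

Assume $|\xi_j|\le2c_1|\xi_0|e^{(\lambda+\eta)j}$ for all $j<n$. Then

$$|\xi_n|\le c_1|\xi_0|e^{(\lambda+\eta)n}\Big[1+4c_1^2c_2e^{-\lambda}|\xi_0|\sum_{j\ge0}e^{(\lambda+2\eta)j}\Big].$$

The series converges, so the bracket is at most $2$ for small $|\xi_0|$. Induction proves (iii) and completes the proof of Theorem 2. ∎

## S5. Periodic control of the whole basin

Choose $z\in K$ in the basin of $\mu$. Form a loop from a move $q\to z$, then $n$ free steps, then a move $F^n(z)\to q$. By Lemma 1, both moves can have length at most $m_0$. Traverse this loop twice, so that its monodromy $Q$ has positive determinant, and append the loop of Lemma 4. Let $\Pi$ be the total length.

Write the monodromy in polar form, $Y(t)Q=R_{\vartheta(t)}S(t)$, with $S(t)$ symmetric positive definite. The image of any nonzero vector turns by more than $2\pi$ as $t$ varies, while $S(t)$ deflects it by less than $\pi/2$. So $\vartheta$ changes by more than $\pi$, and

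$$\operatorname{tr}\big(Y(t)Q\big)=\cos\vartheta(t)\,\operatorname{tr}S(t)$$

vanishes for some $t$. For that $t$ the multipliers are $\pm iB^{\Pi}$. Repeating this word periodically gives an exponentially stable periodic orbit with $\lambda_1=\lambda_2=\ln B$.

All but at most $4m_0+T_0$ steps of each period are free steps along the first $n$ iterates of $z$. As $n\to\infty$, the active fraction tends to zero and $h_L\to h_L(\mu)$ for each fixed $L$. A large enough $n$ gives (6).

Finally, the period map attracts an open ball around $q$. Let $K'\subset O_0$ be a compact neighbourhood of $K$. By Lemma 1, each point of $K'$ has a move to $q$, and the same word sends a neighbourhood of that point into the ball. Finitely many of these neighbourhoods cover $K'$, which gives the finite list of words. Every orbit in the basin enters $K'$, because its empirical measures converge to a measure supported on $K$. This proves Theorem 3. ∎
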